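\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Hc}{H^{\bullet,crit}_c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
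\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\title[Quantum cluster monomials via framed wall-crossing]
{Quantum cluster monomials via framed wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Efimov's formula, which expresses the cluster monomials of an arbitrary
skew-symmetric quantum cluster algebra through vanishing cycles on moduli spaces of stable framed
representations. A double count shows that crossing a wall is an inner automorphism of a quantum torus,
and the cohomology of Grassmannians identifies this automorphism with a mutation.
No Donaldson-Thomas theory is assumed, and vanishing cycles are taken only on varieties and only for one polynomial potential.

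With one more formal variable, the same argument gives the purity of this cohomology, and hence Davison's positivity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantum cluster algebras \cite{BZ} are non-commutative deformations of the cluster algebras of Fomin and Zelevinsky \cite{FZ}.
Each of their cluster monomials is a Laurent polynomial in the initial cluster, with coefficients in $\Z[q^{\pm\frac12}].$
Building on the work of Nagao \cite{N}, Efimov \cite{E} identified these coefficients, in the skew-symmetric case,
with classes of monodromic mixed Hodge structures. His formula was the starting point for the positivity
theorems of \cite{DMSS} and \cite{D}. Our aim is to prove it in a simpler way.

We first recall the statement; definitions are given in Sections \ref{s:QCA}--\ref{s:Cat}.
Let $(M_0(g)=X^g,\tilde B_0)$ be a skew-symmetric quantum seed whose quiver $Q_0$ has vertices $1,\dots,m,$ the first $n$ of them mutable.
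Mutating at $k_1,\dots,k_r\le n,$ we get seeds $(M_i,\tilde B_i)$ with quivers $Q_i,$ which have no loops or $2$-cycles.
Let $W_i$ be formal potentials such that $(Q_i,W_i)=\mu_{k_i}(Q_{i-1},W_{i-1})$ in the sense of \cite{DWZ}.
The last potential $W_r$ is assumed to be polynomial. These data are fixed throughout the paper.

Let $\Phi(r):D(\hat\Gamma_{Q_0,W_0})\to D(\hat\Gamma_{Q_r,W_r})$ be Nagao's equivalence between the derived categories of the Ginzburg DG algebras.
For $\lambda\in\Z_{\ge0}^m$ put
$\hat\Gamma_{\underline{k},\lambda}=\Phi(r)^{-1}(\bigoplus_j\hat\Gamma_{Q_r,W_r,j}^{\oplus\lambda^j}).$
A central charge $Z$ on $Q_r$ and an angle $\phi$ define smooth moduli spaces $\cM^{sfr}_{\gamma,<\phi,\lambda}$ of stable framed
representations. Let $\cM^{sp,sfr}_{\gamma,<\phi,\lambda}$ be the set of nilpotent critical points of the function $(W_r)_\gamma=\Tr W_r,$ and let
$$H^\bullet_{\gamma,\lambda}=\Hc(\cM^{sp,sfr}_{\gamma,<\phi,\lambda},(W_r)_\gamma)$$
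be its critical cohomology. It has a class in the Grothendieck ring $R$ of monodromic mixed Hodge structures.
We write $D$ for the duality and $T\in R$ for the class of $\Q(-1).$ Finally, $M_r^{mot}(\lambda)$ is the cluster monomial $M_r(\lambda)$ with $T^{\frac12}$ substituted for $q^{\frac12}.$

\begin{theo}[Efimov]\label{main_intro}
One can choose $Z$ and $0<\phi<\pi$ so that, for every $\lambda\in\Z^m_{\ge0},$
\begin{equation}\label{main_formula}
M_r^{mot}(\lambda)=X^{[\hat\Gamma_{\underline{k},\lambda}]}\cdot\sum_{\gamma\in\Z_{\ge0}^m}
[D(H^\bullet_{\gamma,\lambda})]\,T^{-\frac12\chi_{Q_r}(\gamma,\gamma)}\,X^{\iota(\Phi(r)^{-1}[1](\gamma))}.
\end{equation}
The sum is finite, and $[H^\bullet_{\gamma,\lambda}]\in\Z[T^{\pm1}]$ for all $\gamma.$
\end{theo}

Theorem \ref{main} specifies which $Z$ and $\phi$ can be taken. They include all the choices made in \cite{E}.

The proof in \cite{E} crosses walls for the initial potential $W_0,$ which is only formal.
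So it has to construct Donaldson-Thomas (DT) series for formal potentials, factorize them, and transport them along $\Phi(r).$
This uses cyclic $A_\infty$-categories and their minimal models, motivic Milnor fibres of formal functions, and the integral identity of \cite{KS}.
Davison \cite{D} avoids formal potentials by changing the setting: he makes the initial potential polynomial and tilts in the opposite direction.
His argument rests on a wall-crossing isomorphism for vanishing cycles on moduli stacks, which uses
approximation of these stacks by proper maps and the decomposition theorem.

The proof of Theorem \ref{main_intro} below uses none of these tools. It has three steps.

1) Each framed representation which is semistable on a wall has two canonical two-step filtrations.
So the generating series on the two sides of the wall are conjugate, by a series that does not depend on the framing.

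2) That series does not have to be computed. The conjugation can be read off from the framed moduli spaces whose dimension vectors lie on the wall,
and for our walls their nilpotent critical loci are Grassmannians. By the $q$-binomial theorem, the conjugation is a mutation.

3) We run through the mutations backwards, so that all the walls belong to $(Q_r,W_r).$ A comparison of lowest terms shows that
the resulting exponents are those of \eqref{main_formula}.

The main results that we quote are the Laurent phenomenon and the equivalences of Keller and Yang, both needed to state the theorem,
King's construction of quiver moduli, and the general properties of vanishing cycles listed in Subsection \ref{ss:VC}.

Most of the ingredients have antecedents. Keeping all the torsion pairs on the side of the polynomial potential is Davison's idea \cite{D}.
Taking vanishing cycles after pushing forward to a coarse moduli space is the method of Davison and Meinhardt \cite{DM1}, \cite{DM2}.
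The two filtrations appear in the work of Mozgovoy \cite{M}, which extends \cite{ER}.
Reineke \cite{R} and Bridgeland \cite{Br} describe wall-crossing automorphisms by Euler characteristics of framed moduli spaces.
Mutation as a conjugation goes back to \cite{FG}, the chambers that we use come from \cite{N}, and the comparison in step 3 is a form of
the tropical duality of \cite{NZ}. For potentials with a suitable torus action, see also \cite{F}.
Our contribution is to combine these ideas so that DT series are never computed or transported, while Efimov's statement is left unchanged.

If one admits the decomposition theorem, then the same proof gives more.

\begin{theo}\label{purity}
In Theorem \ref{main_intro}, the object $H^i_{\gamma,\lambda}$ vanishes for odd $i$ and is pure of weight $i$ for even $i.$
Hence the coefficients of $M_r(\lambda)$ belong to $\Z_{\ge0}[q^{\pm\frac12}].$
\end{theo}

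This is proved in \cite{E} when the first or the last seed is acyclic. In general, positivity is due to Davison \cite{D}, as is purity in his setting.

Section \ref{s:QCA} fixes the notation for quantum seeds. Section \ref{s:SFR} contains steps 1 and 2.
In Section \ref{s:Cat} we construct the chambers, and in Section \ref{s:Proof} we prove Theorem \ref{main_intro}.
Section \ref{s:Purity}, on which nothing else depends, proves Theorem \ref{purity}.

\section{Quantum cluster algebras}
\label{s:QCA}

\subsection{Quantum seeds}

We regard $\Z^n$ as the span of $e_1,\dots,e_n$ in $\Z^m,$ and write $g\cdot\gamma=\sum g^j\gamma^j$ and $|\gamma|=\sum\gamma^j.$
Let $Q$ be a quiver on $\{1,\dots,m\}$ without loops or $2$-cycles, with $a_{jk}$ arrows from $j$ to $k.$ Put
$$\chi_Q(\alpha,\beta)=\alpha\cdot\beta-\sum_{j,k}a_{kj}\alpha^j\beta^k,\qquad \iota(e_k)=\sum_j(a_{kj}-a_{jk})e_j.$$
The linear map $\iota:\Z^m\to\Z^m$ satisfies
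\begin{equation}\label{skew}\iota(\alpha)\cdot\beta=\chi_Q(\alpha,\beta)-\chi_Q(\beta,\alpha).\end{equation}

Let $(M,\tilde B)$ be a quantum seed with quiver $Q.$ The columns of $\tilde B$ are $\iota(e_1),\dots,\iota(e_n).$
The elements $M(g),$ $g\in\Z^m,$ form a $\Z[q^{\pm\frac12}]$-basis of a quantum torus, whose skew-field of fractions $\cF$ is the same for all seeds.
We have $M(g)M(h)=q^{\frac12\Lambda(g,h)}M(g+h),$ where the skew-symmetric form $\Lambda$ satisfies
\begin{equation}\label{compatible}\Lambda(\iota(\gamma),g)=g\cdot\gamma,\qquad\gamma\in\Z^n,\ g\in\Z^m.\end{equation}
In particular, $\iota$ is injective on $\Z^n.$

\subsection{Mutations and the Laurent phenomenon}

For $k\le n,$ let $\tau_\pm$ be the involutions of $\Z^m$ which fix $e_j$ for $j\ne k$ and satisfy
$$\tau_+e_k=-e_k+\sum_ja_{jk}e_j,\qquad \tau_-e_k=-e_k+\sum_ja_{kj}e_j.$$
Mutation at $k$ keeps $M(e_j)$ for $j\ne k.$ For either sign $\epsilon,$ the new variable and the new form are
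\begin{equation}\label{exchange}
M'(e_k)=M(\tau_\epsilon e_k)+M(\tau_\epsilon e_k+\epsilon\,\iota(e_k)),\qquad
\Lambda'(g,h)=\Lambda(\tau_\epsilon g,\tau_\epsilon h).
\end{equation}
Mutation is an involution on quantum seeds \cite[Sections 3--4]{BZ}. It reverses the arrows at $k,$ and so it interchanges $\tau_+$ and $\tau_-.$

Let $\cT_i\subset\cF$ and $\Lambda_i$ be the torus and the form of the seed $(M_i,\tilde B_i).$ The Laurent phenomenon \cite[Corollary 5.2]{BZ}
says that $M_j(\lambda)\in\cT_i$ for all $i,j$ and all $\lambda\in\Z^m_{\ge0}.$

\section{Wall-crossing for a quiver with polynomial potential}
\label{s:SFR}

In this section we write $Q,W,\Lambda,\chi$ for $Q_r,W_r,\Lambda_r,\chi_{Q_r}.$

\subsection{Stable framed representations}
\label{ss:SFR}

Representations are right $\C Q$-modules, so an arrow $j\to k$ acts by a map $E_k\to E_j.$
Let $\Rep_\gamma$ be the affine space of representations on the spaces $\C^{\gamma^j}.$ The group $G_\gamma=\prod GL(\gamma^j)$ acts on it, and
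$\dim G_\gamma-\dim\Rep_\gamma=\chi(\gamma,\gamma).$ The critical scheme of $W_\gamma=\Tr W$ is cut out by the cyclic derivatives of $W.$
We denote by $\cA$ the category of finite-dimensional nilpotent representations on which these derivatives vanish,
that is, of finite-dimensional modules over the complete Jacobi algebra. It is closed under subquotients.

The functions on the affine quotient $\cX_\gamma=\Rep_\gamma/\!/G_\gamma$ are generated by traces of cycles \cite{LP}.
The fibre over the point $0\in\cX_\gamma$ consists of the nilpotent representations.
Direct sum gives a map $\oplus:\cX_\alpha\times\cX_\beta\to\cX_{\alpha+\beta},$ which pulls $W_{\alpha+\beta}$ back to $W_\alpha+W_\beta.$
We have $\oplus^{-1}(0)=\{(0,0)\}.$ The coordinate rings are positively graded, so $\oplus$ is finite by the graded Nakayama lemma.

Let $\theta:\Z^m\to\R$ be linear, and write $\theta(E)=\theta(\underline{\dim}\,E).$ We call $E$ {\it $\theta$-semistable} if $\theta(E)=0$ and $\theta(E')\le0$ for all $E'\subset E.$
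Such representations form an open subset $\Rep^\theta_\gamma\subset\Rep_\gamma.$
For $\lambda\in\Z^m_{\ge0}$ let $P_\lambda$ be the projective $\C Q$-module with $\Hom(P_\lambda,E)=\bigoplus E_j^{\oplus\lambda^j}.$

\begin{defi}
A pair $(E,u:P_\lambda\to E)$ is semistable if
\begin{itemize}
\item[(a)] $\theta(E')\le0$ for every non-zero subrepresentation $E'\subset E;$
\item[(b)] $\theta(E'')\ge0$ for every non-zero quotient $E''$ of $\coker u.$
\end{itemize}
It is $<$-stable if in addition the inequalities (a) are strict, and $\le$-stable if in addition the inequalities (b) are strict.
\end{defi}

Let $\cM^{<}_{\gamma,\lambda}(\theta)$ and $\cM^{\le}_{\gamma,\lambda}(\theta)$ be the quotients by $G_\gamma$ of the two open sets of stable pairs.
Given a central charge $Z$ and an angle $\phi,$ put $\theta=\im(e^{-\phi\sqrt{-1}}Z).$ Then $<$-stability says that the Harder-Narasimhan slopes of $E$ are $<\phi$
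and those of $\coker u$ are $\ge\phi.$ Thus $\cM^<_{\gamma,\lambda}(\theta)$ is the space $\cM^{sfr}_{\gamma,<\phi,\lambda}$ of \cite{E}.
Every $\theta$ arises in this way: take $\phi=\frac\pi2$ and $Z(\gamma)=-\theta(\gamma)+\sqrt{-1}\,|\gamma|.$

For fixed $\gamma$ and small $\eta>0$ we have
\begin{equation}\label{perturb}
\cM^<_{\gamma,\lambda}(\theta)=\cM^<_{\gamma,\lambda}(\theta+\eta|\cdot|),\qquad
\cM^\le_{\gamma,\lambda}(\theta)=\cM^<_{\gamma,\lambda}(\theta-\eta|\cdot|).
\end{equation}
The perturbed forms vanish on no vector $0<\alpha\le\gamma,$ so they can be replaced by nearby rational forms.
A pair is a representation of dimension $(\gamma,1)$ of a quiver with one more vertex.
For such a form, extended so as to vanish on $(\gamma,1),$ our conditions are King's stability, and it coincides with semistability.
By \cite{Ki}, both moduli spaces are therefore smooth, and projective over the affine quotient of the space of all pairs.
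This quotient is $\cX_\gamma,$ because the scalars in $G_\gamma$ rescale $u$ and fix $E.$
The stable pairs form a principal $G_\gamma$-bundle over the moduli space.

The {\it special locus} $\cM^{sp}$ of either moduli space $\cM$ consists of the pairs with $E\in\cA.$ It is the set of critical points of $W_\gamma$ lying over $0\in\cX_\gamma.$

\subsection{Vanishing cycles}
\label{ss:VC}

Let $MMHS$ be the Tannakian category of monodromic mixed Hodge structures \cite[Section 7.4]{KS}.
The ring $R=K_0(MMHS)$ has a $\Z$-basis given by the simple objects, which are pure. So $R$ embeds in its completion $\hat R$ in the direction of large weights.
We work over $K=\hat R[T^{\frac12}]=\hat R\oplus\hat R\,T^{\frac12},$ and we identify $q^{\frac12}$ with $T^{\frac12}.$
For a graded object $H^\bullet$ put $\langle H^\bullet\rangle=\sum(-1)^i[D(H^i)].$

Let $f$ be a regular function on a variety $V,$ let $N\subset f^{-1}(0)$ be closed, and let $\cK$ be a bounded complex of mixed Hodge modules on $V.$
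With $w$ the coordinate on $\mathbb{G}_m,$ the critical cohomology is
$$H^{i,crit}_c(N,f;\cK)=H^{i+1}\Bigl((N\times\mathbb{G}_m\to\A^1)_!\,\bigl(\varphi_{f/w}(\cK\boxtimes\Q_{\mathbb{G}_m})\bigr)|_{N\times\mathbb{G}_m}\Bigr)\in MMHS.$$
It is a cohomological functor of $\cK.$ We omit $\cK$ when it is $\Q_V.$ We use four standard properties.

\begin{itemize}
\item[(V1)] If $V$ is smooth, then $\Hc(N,f)=\Hc(N\cap\Crit f,f).$ It does not change when $V$ is replaced by an open neighbourhood of $N\cap\Crit f.$
\item[(V2)] If $p:V'\to V$ is projective, then $\Hc(N,f;p_!\Q_{V'})\cong\Hc(p^{-1}N,f\circ p)$ \cite[Theorem 2.14]{S1}.
\item[(V3)] (Thom-Sebastiani.) For functions $f_1,f_2$ on two smooth varieties,
$$\Hc(N_1\times N_2,f_1+f_2)\cong\Hc(N_1,f_1)\otimes\Hc(N_2,f_2).$$
See \cite[Section 7.4]{KS} and \cite[Theorem 5.3]{S2}. Before Section \ref{s:Purity} we need only the equality of classes, for which see also \cite{DL}.
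\item[(V4)] Let $V$ be smooth, and let $N\subset\Crit f$ be smooth, simply connected and of codimension $2c.$
If the kernel of the Hessian of $f$ at each point of $N$ is the tangent space of $N,$ then $H^{i,crit}_c(N,f)\cong H^{i-2c}_c(N)(-c).$
\end{itemize}

To see (V4), write $f=x_1y_1+\dots+x_cy_c$ in local analytic coordinates. The substitution $x_j\mapsto wx_j$ turns $f/w$ into $f.$
So the vanishing cycles on $N\times\mathbb{G}_m$ form a rank one variation of type $(c,c)$ in degree $2c,$ with no monodromy along $\mathbb{G}_m.$
It is constant because $N$ is simply connected.

For any variety $p:V\to\cX_\gamma$ over $\cX_\gamma$ we put
$$\nu(V)=\langle\Hc(\{0\},W_\gamma;p_!\Q_V)\rangle.$$

\begin{lemma}\label{measure}
1) The function $\nu$ is additive for decompositions into locally closed subvarieties.

2) If $V$ is smooth and $p$ is projective, then $\nu(V)=\langle\Hc(p^{-1}(0),W_\gamma\circ p)\rangle.$
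In particular, $\nu(\cM)=\langle\Hc(\cM^{sp},W_\gamma)\rangle$ for the moduli spaces $\cM$ above.

3) Let $V_1$ and $V_2$ be varieties over $\cX_\alpha$ and $\cX_\beta,$ and map $V_1\times V_2$ to $\cX_{\alpha+\beta}$ by $\oplus.$
Then $\nu(V_1\times V_2)=\nu(V_1)\nu(V_2).$
\end{lemma}

\begin{proof}
Part 1) holds because the class of $p_!\Q_V$ is additive. Part 2) follows from (V2) and (V1).
In 3), by additivity and resolution of singularities we may assume that $V_1$ and $V_2$ are smooth and projective over their bases.
Since $\oplus$ is finite, $V_1\times V_2$ is then projective over $\cX_{\alpha+\beta}.$ Its fibre over $0$ is the product of the two fibres over $0.$
Now apply 2) and (V3).
\end{proof}

In particular, $\nu$ is preserved by bijective morphisms over $\cX_\gamma.$ Passing to the total space of a Zariski locally trivial fibration multiplies $\nu$ by its value on the fibre,
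regarded as a variety over the point $\cX_0.$ We have $\nu(\A^1)=\nu(\mathbb{P}^1)-1=q^{-1}.$ Hence $\nu(GL(l))=q^{-l^2}\prod_{j=1}^l(1-q^j),$ which is invertible in $K.$

\subsection{A double count}

Consider the quantum torus over $K$ with basis $Y^g,$ $g\in\Z^m,$ and product $Y^gY^h=q^{\frac12\Lambda(g,h)}Y^{g+h}.$
For $\gamma\in\Z^n_{\ge0}$ put $z^\gamma=q^{-\frac12\chi(\gamma,\gamma)}Y^{-\iota(\gamma)}.$ By \eqref{skew} and \eqref{compatible},
\begin{equation}\label{relations}
z^\alpha z^\beta=q^{\chi(\beta,\alpha)}z^{\alpha+\beta},\qquad z^\alpha Y^g=q^{-g\cdot\alpha}Y^gz^\alpha.
\end{equation}
Let $\hat\cT$ be the completed torus, which consists of finite sums of series $Y^g\sum_\gamma c_\gamma z^\gamma.$ With all sums over $\gamma\in\Z^n_{\ge0},$ put
$$F^{<}_{\theta,\lambda}=Y^\lambda\sum_\gamma\nu(\cM^<_{\gamma,\lambda}(\theta))z^\gamma,\qquad
F^{\le}_{\theta,\lambda}=Y^\lambda\sum_\gamma\nu(\cM^\le_{\gamma,\lambda}(\theta))z^\gamma,\qquad
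A_\theta=\sum_\gamma\frac{\nu(\Rep^\theta_\gamma)}{\nu(G_\gamma)}z^\gamma.$$
The series $A_\theta$ has constant term $1,$ so $\sigma_\theta(x)=A_\theta xA_\theta^{-1}$ is an automorphism of $\hat\cT.$

\begin{prop}\label{wall}
For all $\lambda\in\Z^m_{\ge0}$ we have $F^\le_{\theta,\lambda}=\sigma_\theta(F^<_{\theta,\lambda}).$
\end{prop}

\begin{proof}
We claim that semistability of a pair $(E,u)$ is equivalent to each of the following conditions, and that in each of them $E'$ is unique:
\begin{itemize}
\item[(i)] there is a $\theta$-semistable $E'\subset E$ such that $E/E',$ with the induced framing, is $<$-stable;
\item[(ii)] there is $E'\subset E,$ containing the image of $u,$ such that $(E',u)$ is $\le$-stable and $E/E'$ is $\theta$-semistable.
\end{itemize}
Let the pair be semistable. Since $\theta(E_1+E_2)+\theta(E_1\cap E_2)=\theta(E_1)+\theta(E_2),$ the subrepresentations with $\theta=0$ are closed under sums.
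The largest one satisfies (i). Likewise, the subrepresentations $E_1\supset u(P_\lambda)$ with $\theta(E/E_1)=0$ are closed under intersections, and the smallest one satisfies (ii).
Conversely, given $E'$ as in (i) or (ii), the identities
$$\theta(E_1)=\theta(E_1\cap E')+\theta((E_1+E')/E'),\qquad\theta(E/E_1)=\theta(E'/(E_1\cap E'))+\theta(E/(E_1+E'))$$
show that the pair is semistable, and that $E'$ is this largest, respectively smallest, subrepresentation.

Let $U_\gamma$ be the variety of semistable pairs of dimension $\gamma.$ Decompose it according to the dimension vector $\alpha$ of $E'$ in (i), and put $\beta=\gamma-\alpha.$
Each piece is the bijective image of $G_\gamma\times^PV.$ Here $V$ is the variety of pairs for which $E'$ is a fixed coordinate subspace, and $P\subset G_\gamma$ is the stabilizer of this subspace.
A point of $V$ consists of a point of $\Rep^\theta_\alpha,$ a $<$-stable pair of dimension $\beta,$ the off-diagonal blocks of the arrows, and the $E'$-component of $u.$
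The last two range over an affine space of dimension $\sum a_{jk}\alpha^j\beta^k+\lambda\cdot\alpha,$ and they do not affect the traces of cycles.
Principal $P$-bundles and $G_\beta$-bundles are Zariski locally trivial, and $\nu(P)=q^{-\alpha\cdot\beta}\nu(G_\alpha)\nu(G_\beta).$ So Lemma \ref{measure} gives
$$\frac{\nu(U_\gamma)}{\nu(G_\gamma)}=\sum_{\alpha+\beta=\gamma}q^{\chi(\beta,\alpha)-\lambda\cdot\alpha}\,
\frac{\nu(\Rep^\theta_\alpha)}{\nu(G_\alpha)}\,\nu(\cM^<_{\beta,\lambda}(\theta)).$$
The same count for (ii), where $u$ has no additional component, gives
$$\frac{\nu(U_\gamma)}{\nu(G_\gamma)}=\sum_{\alpha+\beta=\gamma}q^{\chi(\beta,\alpha)}\,
\nu(\cM^\le_{\alpha,\lambda}(\theta))\,\frac{\nu(\Rep^\theta_\beta)}{\nu(G_\beta)}.$$
By \eqref{relations}, the two right hand sides are the coefficients of $Y^\lambda z^\gamma$ in $A_\theta F^<_{\theta,\lambda}$ and in $F^\le_{\theta,\lambda}A_\theta.$
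\end{proof}

\subsection{Rigid walls}

\begin{prop}\label{rigid}
Let $S\in\cA$ have dimension vector $s\in\Z^n_{\ge0}.$ Suppose that $\End S=\C,$ that $\Ext^1_{\cA}(S,S)=0,$ that $\chi(s,s)$ is odd,
and that the $\theta$-semistable objects of $\cA$ are exactly the $S^{\oplus l},$ $l\ge0.$ Then, for $g\in\Z^m,$
$$\sigma_\theta(Y^g)=\begin{cases}Y^g&\text{if }g\cdot s=0,\\ Y^g+Y^{g-\iota(s)}&\text{if }g\cdot s=1.\end{cases}$$
\end{prop}

\begin{proof}
In the identity $A_\theta F^<_{\theta,\lambda}=F^\le_{\theta,\lambda}A_\theta,$ keep only the terms $Y^\lambda z^\gamma$ with $\theta(\gamma)=0.$
All terms of $A_\theta$ satisfy this condition, while a $<$-stable pair with $E\ne0$ has $\theta(E)<0.$ Hence
\begin{equation}\label{on_wall}
\sigma_\theta(Y^\lambda)=Y^\lambda\sum_{\theta(\gamma)=0}\nu(\cM^\le_{\gamma,\lambda}(\theta))z^\gamma,\qquad\lambda\in\Z^m_{\ge0}.
\end{equation}

Let $\theta(\gamma)=0,$ and let $(E,u)$ be a special point of $\cM=\cM^\le_{\gamma,\lambda}(\theta).$ Then $E$ is $\theta$-semistable, so $E\cong S\otimes\C^l$ and $\gamma=ls.$
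A framing of $S\otimes\C^l$ is a linear map $\Hom(P_\lambda,S)^*\to\C^l,$ whose source has dimension $d=\lambda\cdot s.$
The quotients of $E$ with $\theta=0$ are $\theta$-semistable, so they come from quotients of $\C^l.$
Thus the pair is $\le$-stable if and only if this linear map is surjective. Dividing by $\Aut E=GL(l),$ we find that $\cM^{sp}$ is the Grassmannian $\Gr(d,l)$ of $l$-dimensional quotients of $\C^d.$

The kernel of the Hessian of $W_\gamma$ at $E\in\Rep_\gamma$ consists of the first order deformations of $E$ on which the cyclic derivatives of $W$ vanish.
These are self-extensions of $E$ in $\cA,$ so they split. The kernel is therefore the tangent space of the orbit of $E.$ This orbit has even codimension
$$2c=\dim\Aut E-\chi(\gamma,\gamma)=l^2(1-\chi(s,s)).$$
The variety of stable pairs is smooth over both $\Rep_\gamma$ and $\cM,$ so (V4) applies to $\cM^{sp}\subset\cM$ with the same $c.$
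It gives $\nu(\cM)=q^{-c}\binom dl_{q^{-1}}.$ Put $y=Y^{-\iota(s)},$ so that $z^{ls}=q^{-\frac12l^2\chi(s,s)}y^l.$ By \eqref{on_wall} and the $q$-binomial theorem,
$$\sigma_\theta(Y^\lambda)=Y^\lambda\sum_{l=0}^dq^{-\frac{l^2}2}\binom dl_{q^{-1}}y^l=Y^\lambda\,\Pi_d(y),\qquad \Pi_d(y)=\prod_{j=1}^d(1+q^{\frac12-j}y).$$

Now let $e=g\cdot s\in\{0,1\}.$ Choose $\lambda\in\Z^m_{\ge0}$ with $\lambda+g\in\Z^m_{\ge0}.$ Then
$$\sigma_\theta(Y^\lambda Y^g)=Y^\lambda Y^g\,\Pi_{d+e}(y)=Y^\lambda Y^g\,\Pi_d(q^{-e}y)\Pi_e(y)=\sigma_\theta(Y^\lambda)\,Y^g\,\Pi_e(y).$$
So $\sigma_\theta(Y^g)=Y^g\,\Pi_e(y).$ This is the assertion, since $q^{-\frac12}Y^gy=Y^{g-\iota(s)}$ when $e=1.$
\end{proof}

\section{Categorification and chambers}
\label{s:Cat}

\subsection{Derived equivalences}

Let $\Gamma$ be the complete Ginzburg DG algebra of one of the $(Q_i,W_i);$ we refer to \cite{KY} for the facts in this paragraph.
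The category $D^b(\Gamma)\subset\Perf(\Gamma)$ of DG modules with finite-dimensional cohomology has a bounded t-structure.
Its heart $\cA_i$ is the category of finite-dimensional modules over the complete Jacobi algebra, so $\cA_r=\cA.$
The simple modules $S_j$ and the projective DG modules $\Gamma_j$ identify $K_0(D^b(\Gamma))$ and $K_0(\Perf(\Gamma))$ with $\Z^m.$
The Euler pairing between these groups is $g\cdot\gamma,$ and the inclusion induces the map $\iota$ of the quiver $Q_i.$
An equivalence preserves the pairing and commutes with $\iota.$ We use the same letter for an equivalence and for the maps it induces on the two groups.

\begin{theo}[Keller and Yang, {\cite[Theorem 3.2]{KY}}]\label{KY}
Let $\Gamma$ and $\Gamma'$ be the Ginzburg DG algebras of $(Q_{i-1},W_{i-1})$ and $(Q_i,W_i),$ and let $k=k_i.$
There are equivalences $\Phi_{k,\pm}:D(\Gamma)\to D(\Gamma'),$ preserving $\Perf$ and $D^b,$ with $\Phi_{k,\pm}^{-1}(\Gamma'_j)=\Gamma_j$ for $j\ne k$ and with exact triangles
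$$\Phi_{k,+}^{-1}(\Gamma'_k)\to\bigoplus_{j\to k}\Gamma_j\to\Gamma_k\to,\qquad
\Gamma_k\to\bigoplus_{k\to j}\Gamma_j\to\Phi_{k,-}^{-1}(\Gamma'_k)\to.$$
\end{theo}

\begin{lemma}\label{simples}
Let $\epsilon=\pm1.$

1) On $K_0(\Perf),$ the functor $\Phi_{k,\epsilon}$ induces the involution $\tau_\epsilon$ of the quiver $Q_{i-1}.$

2) We have $\Phi_{k,\epsilon}(S_k)=S_k[\epsilon],$ and $\Phi_{k,\epsilon}(S_j)\in\cA_i$ for $j\ne k.$

3) On $K_0(D^b),$ the functor $\Phi_{k,\epsilon}$ changes only the $k$-th coordinate, and it preserves the parity of $\chi(\gamma,\gamma).$
\end{lemma}

\begin{proof}
Part 1) is read off from the triangles. The component of $H^\bullet(\Phi_{k,\epsilon}(S_j))$ at a vertex $l$ is $\Hom^\bullet(\Phi_{k,\epsilon}^{-1}(\Gamma'_l),S_j).$
Applying $\Hom^\bullet(-,S_j)$ to the triangles, we get 2). We also find that $\Phi_{k,\epsilon}(S_j)$ has class $e_j+ce_k$ for $j\ne k,$ where $c=a_{jk}$ if $\epsilon=1,$ and $c=a_{kj}$ if $\epsilon=-1.$
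So only the $k$-th coordinate changes.

Since $a_{jk}a_{kj}=0,$ we have $\chi_{Q_i}(e_j+ce_k,e_j+ce_k)=1+c^2-c(a_{jk}+a_{kj})=1.$
So the quadratic forms $\chi_{Q_{i-1}}(\gamma,\gamma)$ and $\chi_{Q_i}(\Phi_{k,\epsilon}\gamma,\Phi_{k,\epsilon}\gamma)$ agree on a basis.
By \eqref{skew}, both have polarization $\iota(\alpha)\cdot\beta$ modulo $2.$ Hence they agree modulo $2.$
\end{proof}

\subsection{Tilting}
\label{ss:Tilting}

Let $\cA$ and $\cB$ be hearts of bounded t-structures on a triangulated category. We call $\cB$ a {\it tilt} of $\cA$ if its objects have $\cA$-cohomology only in degrees $-1$ and $0.$
In this case put $\sT=\cA\cap\cB$ and $\sF=\cA\cap\cB[-1].$ Then $(\sT,\sF)$ is a torsion pair in $\cA,$ and $(\sF[1],\sT)$ is a torsion pair in $\cB$
(\cite[Section I.2]{HRS}, \cite[Section 1.1]{P}). In particular, each simple object of $\cB$ lies in $\cA$ or in $\cA[1].$

Nagao's equivalences \cite{N} are the compositions $\Phi(i)=\Phi_{k_i,\epsilon_i}\circ\dots\circ\Phi_{k_1,\epsilon_1},$ with the signs chosen so that
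each $\Phi(i)^{-1}(\cA_i)[1]$ is a tilt of $\cA_0.$ Put $L=\Phi(i-1)^{-1}(S_{k_i}).$ Each of the objects $L$ and $L[-\epsilon_i]=\Phi(i)^{-1}(S_{k_i})$ lies in $\cA_0$ or in $\cA_0[-1].$
So $L\in\cA_0$ if $\epsilon_i=1,$ and $L\in\cA_0[-1]$ if $\epsilon_i=-1.$ Together with Lemma \ref{simples}, 3), this gives the only property of the signs that we need:
\begin{equation}\label{c_vectors}c_i:=\epsilon_i\,[\Phi(i-1)^{-1}(S_{k_i})]\in\Z^n_{\ge0}\setminus\{0\}.\end{equation}

We now make a similar construction backwards. We define equivalences $\Psi_i:D(\hat\Gamma_{Q_i,W_i})\to D(\hat\Gamma_{Q_r,W_r})$ such that $\Psi_i(\cA_i)$ is a tilt of $\cA=\cA_r.$
Put $\Psi_r=\id.$ Given $\Psi_i,$ put $k=k_i$ and
$$\Psi_{i-1}=\begin{cases}\Psi_i\circ\Phi_{k,+}&\text{if }\Psi_i(S_k)\in\cA,\\ \Psi_i\circ\Phi_{k,-}&\text{if }\Psi_i(S_k)\in\cA[1].\end{cases}$$
By Lemma \ref{simples}, 2), all the $\Psi_{i-1}(S_j)$ have cohomology in degrees $-1$ and $0.$ So $\Psi_{i-1}(\cA_{i-1})$ is again a tilt of $\cA.$
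We write $(\sT_i,\sF_i)$ for the torsion pair in $\cA$ given by $\Psi_i(\cA_i).$

To treat the two cases together, put $(a,b)=(i,i-1)$ in the first and $(a,b)=(i-1,i)$ in the second. Then, for some $S\in\cA,$
\begin{equation}\label{a_b}
\Psi_a(S_k)=S,\qquad\Psi_b(S_k)=S[1],\qquad\Psi_a=\Psi_b\circ\tau_+\ \text{ on }K_0(\Perf),
\end{equation}
where $\tau_+$ is taken for the quiver $Q_b.$ The last equality follows from Lemma \ref{simples}, 1), because $\tau_+$ for $Q_b$ is an involution and equals $\tau_-$ for $Q_a.$

\subsection{Chambers and walls}

Let $C_i$ be the set of linear forms $\theta$ such that $\theta(\Psi_i(S_j))>0$ for all $j.$ It is a non-empty open cone, since the classes of the $\Psi_i(S_j)$ form a basis.

\begin{lemma}\label{chamber}
For $\theta\in C_i$ the special locus of $\cM^<_{\gamma,\lambda}(\theta)$ is empty unless both $\gamma$ and $-\Psi_i^{-1}(\gamma)$ lie in $\Z^n_{\ge0}.$
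The series $F_{i,\lambda}:=F^<_{\theta,\lambda}$ does not depend on $\theta\in C_i,$ and $F_{r,\lambda}=Y^\lambda.$
\end{lemma}

\begin{proof}
The form $\theta$ is positive on non-zero objects of $\sT_i$ and negative on non-zero objects of $\sF_i.$
So a pair with $E\in\cA$ is $<$-stable if and only if $E\in\sF_i$ and $\coker u\in\sT_i.$
In that case $\Psi_i^{-1}(E)[1]\in\cA_i,$ so $\gamma$ and $-\Psi_i^{-1}(\gamma)$ are both non-negative. Their last $m-n$ coordinates are opposite by Lemma \ref{simples}, 3), and hence zero.

For $\theta,\theta'\in C_i,$ the pairs which are $<$-stable for both forms give an open subvariety of both moduli spaces, and it contains their common special locus.
So the two series agree, by (V1) and Lemma \ref{measure}, 2). Finally, $\sF_r=0.$
\end{proof}

\begin{lemma}\label{facet}
In the notation of \eqref{a_b}, define $\theta$ by $\theta(S)=0$ and $\theta(\Psi_a(S_j))=1$ for $j\ne k.$
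Then $\theta$ and $S$ satisfy the assumptions of Proposition \ref{rigid}, and $F_{b,\lambda}=\sigma_\theta(F_{a,\lambda}).$
\end{lemma}

\begin{proof}
The quiver $Q_a$ has no loops, so $\End S=\C$ and $\Ext^1_{\cA}(S,S)=\Hom(S_k,S_k[1])=0.$
By Lemma \ref{simples}, 3), the dimension vector $s$ of $S$ lies in $\Z^n,$ and $\chi(s,s)$ is odd.

The form $\theta$ is non-negative on $\Psi_a(\cA_a).$ It vanishes only on the iterated extensions of $S,$ which are the $S^{\oplus l}.$
These lie in $\sT_a,$ and so do their quotients in $\cA.$ Hence they are $\theta$-semistable.
Conversely, let $E\in\cA$ be $\theta$-semistable. The form $\theta$ is negative on non-zero objects of $\sF_a,$ so $E$ has no such quotient.
Thus $E\in\sT_a,$ and $\theta(E)=0$ gives $E\cong S^{\oplus l}.$

For $j\ne k$ the classes of $\Psi_a(S_j)$ and $\Psi_b(S_j)$ differ by a multiple of $s.$
So $\theta+\eta|\cdot|\in C_a$ and $\theta-\eta|\cdot|\in C_b$ for small $\eta>0.$
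By \eqref{perturb} we have $F^<_{\theta,\lambda}=F_{a,\lambda}$ and $F^\le_{\theta,\lambda}=F_{b,\lambda}.$ Now apply Proposition \ref{wall}.
\end{proof}

\section{Cluster monomials via stable framed representations}
\label{s:Proof}

By \eqref{exchange} and Lemma \ref{simples}, 1), we have $\Lambda_r(\Psi_ig,\Psi_ih)=\Lambda_i(g,h).$ So there are embeddings of $\Z[q^{\pm\frac12}]$-algebras
$$\rho_i:\cT_i\to\hat\cT,\qquad\rho_i(M_i(g))=Y^{\Psi_ig}.$$

\begin{prop}\label{recursion}
For $0\le i\le r$ and $\lambda\in\Z^m_{\ge0}$ we have $\rho_i(M_r(\lambda))=F_{i,\lambda}.$
\end{prop}

\begin{proof}
For $i=r$ both sides equal $Y^\lambda.$ To pass from $i$ to $i-1,$ take $a,b,S,\theta$ as in Lemma \ref{facet}.
Since $F_{b,\lambda}=\sigma_\theta(F_{a,\lambda})$ and $\sigma_\theta$ is invertible, it is enough to prove that
\begin{equation}\label{intertwine}\rho_b(x)=\sigma_\theta(\rho_a(x))\qquad\text{for all }x\in\cT_a\cap\cT_b.\end{equation}
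Put $g_j=\Psi_ae_j\in K_0(\Perf),$ so that $g_j\cdot s=\delta_{jk}.$ By \eqref{exchange} and \eqref{a_b},
$$\rho_b(M_a(e_j))=Y^{g_j}\quad(j\ne k),\qquad\rho_b(M_a(e_k))=Y^{g_k}+Y^{g_k-\iota(s)}.$$
By Proposition \ref{rigid}, these elements equal $\sigma_\theta(Y^{g_j})$ and $\sigma_\theta(Y^{g_k}).$
So \eqref{intertwine} holds on the subalgebra generated by $M_a(e_k)$ and the $M_a(e_j)^{\pm1},$ $j\ne k.$
For any $x\in\cT_a\cap\cT_b,$ this subalgebra contains $xM_a(e_k)^N$ when $N$ is large. It remains to cancel the invertible factor $\sigma_\theta(Y^{g_k})^N.$
\end{proof}

Take $i=0$ and $\theta\in C_0.$ The monomials $Y^\lambda z^\gamma$ have distinct exponents. So the proposition shows that the classes $\nu(\cM^<_{\gamma,\lambda}(\theta))$
lie in $\Z[q^{\pm\frac12}],$ that almost all of them vanish, and that
\begin{equation}\label{backward}
M_r(\lambda)=X^{\Psi_0^{-1}\lambda}\cdot\sum_{\gamma\in\Z^n_{\ge0}}\nu(\cM^<_{\gamma,\lambda}(\theta))\,
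q^{-\frac12\chi_{Q_r}(\gamma,\gamma)}\,X^{\iota(-\Psi_0^{-1}\gamma)}.
\end{equation}

\begin{lemma}\label{compare}
The equivalences $\Psi_0$ and $\Phi(r)$ induce the same maps on $K_0(\Perf)$ and on $K_0(D^b).$
\end{lemma}

\begin{proof}
The columns $\iota(e_1),\dots,\iota(e_n)$ of $\tilde B_0$ are linearly independent. So they are positive for some translation invariant total order on $\Z^m.$
Let $v$ be the valuation on $\cF$ which assigns to a non-zero element of $\cT_0$ its lowest exponent.
In \eqref{backward} the term of the sum with $\gamma=0$ is $1,$ and the other terms have positive exponents by Lemma \ref{chamber}. Hence $v(M_r(\lambda))=\Psi_0^{-1}\lambda$ for $\lambda\in\Z^m_{\ge0}.$

On the other hand, $v(M_i(g))=\Phi(i)^{-1}g,$ by induction on $i.$ Indeed, both sides are additive in $g,$ and only the value at $g=e_{k_i}$ changes at the $i$-th step.
By \eqref{exchange} with $\epsilon=\epsilon_i,$ the element $M_i(e_{k_i})$ is a sum of two terms, with valuations
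$$\Phi(i)^{-1}e_{k_i}\qquad\text{and}\qquad\Phi(i)^{-1}e_{k_i}+\iota(c_i).$$
The first is the smaller one, by \eqref{c_vectors}. So the maps on $K_0(\Perf)$ agree. The maps on $K_0(D^b)$ then agree because the Euler pairing is perfect.
\end{proof}

\begin{theo}\label{main}
Let $Z$ be a central charge on $Q_r$ and let $0<\phi<\pi.$ Suppose that
\begin{equation}\label{condition}\im\bigl(e^{-\phi\sqrt{-1}}Z([\Phi(r)(S_j)])\bigr)>0,\qquad1\le j\le m.\end{equation}
Then \eqref{main_formula} holds for all $\lambda\in\Z^m_{\ge0},$ the sum has finitely many non-zero terms, and $[H^\bullet_{\gamma,\lambda}]\in\Z[T^{\pm1}].$
Pairs $(Z,\phi)$ satisfying \eqref{condition} exist.
\end{theo}

\begin{proof}
By Lemma \ref{compare}, condition \eqref{condition} says that $\theta=\im(e^{-\phi\sqrt{-1}}Z)$ lies in $C_0.$
This cone is non-empty, and every $\theta$ comes from some pair $(Z,\phi).$
By Lemma \ref{measure}, 2), we have $\nu(\cM^<_{\gamma,\lambda}(\theta))=[D(H^\bullet_{\gamma,\lambda})].$ By Lemma \ref{chamber}, $H^\bullet_{\gamma,\lambda}=0$ for $\gamma\notin\Z^n.$
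By Lemma \ref{compare}, we have $\Psi_0^{-1}\lambda=[\hat\Gamma_{\underline{k},\lambda}]$ and $-\Psi_0^{-1}\gamma=\Phi(r)^{-1}[1](\gamma).$
So the finite sum \eqref{backward} is \eqref{main_formula}.
Finally, $[D(H^\bullet_{\gamma,\lambda})]$ lies in $R\cap\Z[T^{\pm\frac12}]=\Z[T^{\pm1}],$ and $D$ preserves this ring.
\end{proof}

The central charges used in \cite{E} have the form $e^{\phi\sqrt{-1}}Z_0\circ\Phi(r)^{-1},$ where $Z_0$ is a central charge on $Q_0.$ They satisfy \eqref{condition} because $\im Z_0(S_j)>0.$

\begin{remark}
For fixed $\lambda,$ the special locus itself is empty for almost all $\gamma.$ This holds in $C_r,$ and it persists across each wall of Lemma \ref{facet}.
Indeed, by (i) or (ii) in the proof of Proposition \ref{wall}, a special stable pair on one side is glued from $S^{\oplus l}$ and a special stable pair, of dimension $\beta$ say, on the other side.
The gluing data are $l$ vectors in a space whose dimension depends only on $\beta,$ $s$ and $\lambda.$
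They are linearly independent, since otherwise a copy of $S$ would split off from the pair, contrary to stability. So $l$ is bounded.
\end{remark}

\section{Purity and positivity}
\label{s:Purity}

\begin{proof}[Proof of Theorem \ref{purity}]
We repeat the argument with a variable $t$ that records the cohomological degree. Put
$$K=R[T^{\frac12}]((t)),\qquad q^{\frac12}=t\,T^{\frac12},\qquad\langle H^\bullet\rangle=\sum_i(-t)^{-i}[D(H^i)].$$
The elements $1-q^j,$ $j\ge1,$ are still invertible. To a pure Hodge module $\cK$ of weight $j$ on $\cX_\gamma$ assign
$$t^{-j}\langle\Hc(\{0\},W_\gamma;\cK)\rangle.$$
Pure Hodge modules are semisimple, and the simple ones form a basis of the Grothendieck group of mixed Hodge modules.
So this rule defines a homomorphism on that group. For $p:V\to\cX_\gamma,$ let $\nu(V)$ now be its value on the class of $p_!\Q_V.$

Part 1) of Lemma \ref{measure} is again clear. If $V$ is smooth and $p$ is projective, then the decomposition theorem \cite[Section 4.5]{S1} gives
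$p_!\Q_V\cong\bigoplus_j\cK_j[-j],$ with $\cK_j$ a pure Hodge module of weight $j.$ Hence $\nu(V)=\langle\Hc(\{0\},W_\gamma;p_!\Q_V)\rangle,$ and parts 2) and 3) follow as before.

The derivation of \eqref{backward} used $\nu$ only through Lemma \ref{measure} and the graded isomorphisms (V1) and (V4).
The values $\nu(\A^1)=q^{-1}$ and $q^{-c}\binom dl_{q^{-1}}$ are unchanged, since each copy of $\Q(-j)$ contributing to them sits in degree $2j.$ So the same derivation gives
$$\sum_i(-t)^{-i}[D(H^i_{\gamma,\lambda})]\in\Z[(t\,T^{\frac12})^{\pm1}].$$
Comparing the coefficients of $t^{-i},$ we find that $[H^i_{\gamma,\lambda}]\in R\cap\Z\cdot T^{\frac i2}.$
The class of an object determines its composition factors. So $H^i_{\gamma,\lambda}=0$ for odd $i,$ and for even $i$ all its composition factors are $\Q(-\frac i2),$ which has weight $i.$
In particular, the coefficients in \eqref{main_formula} are non-negative.
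\end{proof}

\end{document}
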